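\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\ev}{ev}

\title{Free commutative $f$-algebras with two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06F25, 13J25, 14P10, 08B20}
\keywords{$f$-algebra, free object, formally real ring, key polynomial}

\begin{document}

\begin{abstract}
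We prove that every totally ordered commutative ring with identity generated by two elements is formally real in the sense of Henriksen and Isbell. The same holds for algebras over any subfield of $\R$. Hence every two-variable lattice-ring identity of $\R$ holds in all commutative $f$-rings with identity, Archimedean or not. With three variables this is known to fail.

The main step is a structure theorem: a finite-dimensional totally ordered algebra with two generators embeds in some $\R[\tau]/(\tau^n)$, so that its order is given by leading terms along a plane curve. Together with a theorem of Mah\'e, this shows that the free commutative real $f$-algebra with identity on $n$ generators is the algebra of continuous piecewise polynomial functions on $\R^n$ exactly when $n\le 2$.
\end{abstract}

\maketitle

\section*{Introduction}

We determine the free commutative $f$-algebra with identity on two generators. Mu\~noz-Lahoz and Tradacete \cite{MT} handle the nilpotent part of an Archimedean $f$-algebra by expanding lattice-algebraic expressions to first order at the origin. We work with leading terms of all orders and find that, in two variables, the Archimedean hypothesis is unnecessary. We first describe the problem and the method, and then list the results.

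\subsection*{Why two generators?}

In the paper where they introduced $f$-rings, Birkhoff and Pierce \cite{BP} conjectured, in a rather loose formulation, that free commutative lattice-ordered real algebras consist of continuous piecewise polynomial functions. The history is told in \cite{Mad11}. Let $\mathcal F(n)$ be the free commutative real $f$-algebra with identity on $n$ generators, and let $\PW(\R^n)$ be the algebra of continuous piecewise polynomial functions. There is an evaluation map
\[
\ev_n\colon \mathcal F(n)\to\PW(\R^n),
\]
and asking whether it is an isomorphism raises two separate problems.

The surjectivity of $\ev_n$ is what is now called the Pierce--Birkhoff conjecture. Mah\'e \cite{Mahe} proved it for $n\le2$. Lai, Lim and Ren \cite{LLR} recently disproved it for $n=30$, and they report further counterexamples down to $n=5$.

The injectivity of $\ev_n$ means that every $n$-variable identity of $\R$ follows from the axioms of commutative $f$-algebras. Henriksen and Isbell \cite{HI} discovered in 1962 that this fails for large $n$, and they called an $f$-ring \emph{formally real} if it satisfies all the identities of $\R$. Further counterexamples were studied in \cite{Isb,EKMMW,Mad10}. Three generators are enough to build one (Example~\ref{ex:three}), whereas the case of one generator is elementary.

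For two generators, the closest earlier result we know is due to Evans, Konikoff, Madden, Mathis and Whipple \cite{EKMMW}: every totally ordered commutative monoid with two generators is a quotient of a totally ordered free commutative monoid. This covers algebras whose order comes from an ordering of the monomials in the two generators. In general, however, the monomials cancel against each other and produce new orders of magnitude (Example~\ref{ex:cusp}). The relevant monoid then needs three or more generators, and for such monoids the theorem of \cite{EKMMW} is false. To our knowledge the two-generator problem has remained open. We settle it here.

\subsection*{Why leading terms?}

An identity of $\R$ holds in every Archimedean $f$-algebra. The proof in \cite[Theorem 2.2]{MT} separates the algebra into a semiprime part and a part with zero product. The second part is controlled by the limit
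\[
\lim_{\varepsilon\to0^+}\frac{\Phi(\varepsilon\lambda_1,\dots,\varepsilon\lambda_n)}{\varepsilon},
\]
which computes the value of an expression $\Phi$ for the zero product \cite[Lemmas 2.4--2.6]{MT}. In other words, the nilpotent algebra is recovered from the first-order behaviour of real functions along a ray. With an identity adjoined, this is a computation in $\R[\tau]/(\tau^2)$.

Without the Archimedean property there are nilpotent elements of every index, and rays no longer suffice. Our structure theorem gives a similar description, with a curved arc in place of the ray and the leading term in place of the first-order term. The difficulty is to find the arc, because the algebra gives no information about products that it has truncated to zero.

To construct the arc we use the key polynomials of MacLane \cite{Mac}, which are also known as generating sequences \cite{Spi} and were applied to the Pierce--Birkhoff conjecture in \cite{LMSS}. In those works a valuation is given and its key polynomials are extracted. Here the valuation has to be produced. This is done one element at a time in Lemma~\ref{lem:extension}, by a Euclidean descent that extends the two-generator theorem of \cite{EKMMW}. The arc is then obtained by deforming weighted homogeneous equations, as Teissier \cite{Tei} does for complex branches.

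\subsection*{Outline and main results}

Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:structure} contains the main work: every finite-dimensional totally ordered algebra with two generators embeds, as an ordered algebra, in some $\R[\tau]/(\tau^n)$ (Theorem~\ref{thm:structure}). In Section~\ref{sec:formal} we deduce that every totally ordered ring or algebra with two generators is a quotient of a totally ordered domain (Theorem~\ref{thm:formal}). Consequently, the two-variable identities of $\R$ hold in all commutative $f$-rings and $f$-algebras with identity (Theorem~\ref{thm:identities}). Finally, Section~\ref{sec:free} shows that $\ev_n$ is an isomorphism if and only if $n\le2$ (Theorem~\ref{thm:free}).

\section{Background}\label{sec:background}

Throughout, $k$ is a subfield of $\R$. Unless we say otherwise, rings and algebras are commutative and have an identity, which subrings and homomorphisms respect.

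\subsection{Totally ordered algebras}

A \emph{totally ordered ring} is a non-zero ring with a translation-invariant total order in which products of non-negative elements are non-negative. It is a \emph{totally ordered $k$-algebra} if it is a $k$-algebra and the map $k\to A$ preserves the order. Zero divisors are allowed, so we only ever multiply weak inequalities.

The basic example is $\R[\tau]$, where a polynomial is positive if its non-zero coefficient of lowest degree is positive. The same rule orders
\[
T_n=\R[\tau]/(\tau^n),
\]
and the quotient map $\R[\tau]\to T_n$ preserves the order.

Let $A$ be a totally ordered $k$-algebra and $\mathfrak N$ its nilradical. If $|u|\le|v|$ and $v\in\mathfrak N$, then $u\in\mathfrak N$. The ideal $\mathfrak N$ is prime, because $|u|\le|v|$ implies $u^2\le|uv|$. Also, every $u\in\mathfrak N$ satisfies $|u|\le\varepsilon$ for all rational $\varepsilon>0$, since otherwise $|u|^m\ge\varepsilon^m>0$ for all $m$.

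\subsection{Identities and free objects}

An \emph{$f$-ring} is a lattice-ordered ring in which $u\wedge v=0$ and $w\ge0$ imply $(wu)\wedge v=0$. By \cite{BP}, these are exactly the subdirect products of totally ordered rings, and they form an equational class. An \emph{$f$-algebra over $k$} is an $f$-ring that is a $k$-algebra in which positive scalars are non-negative. It is a subdirect product of totally ordered $k$-algebras.

An \emph{expression over $k$} is a formal term $\Phi$ built from variables and constants in $k$ by means of $+$, $\cdot$ and $\vee$. For $k=\R$ these are the $1$-LLA expressions of \cite{MT}. Expressions over $\Z$ are defined in the same way. We say that $\Phi$ \emph{vanishes on} $A$ if all its values on $A$ are zero. The following observation goes back to \cite{HI}.

\begin{lem}\label{lem:domain}
Let $D$ be a totally ordered $k$-algebra without zero divisors, and let $D\to A$ be an order-preserving homomorphism onto a totally ordered $k$-algebra. Every expression over $k$ that vanishes on $\R$ vanishes on $A$.
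\end{lem}

\begin{proof}
The real closure of $k$ embeds over $k$ both in $\R$ and in the real closure of the fraction field of $D$. By Tarski's transfer principle, a first-order sentence with parameters in a real closed field has the same truth value in every real closed extension \cite[Chapter 5]{BCR}. So the expression vanishes on $D$. An order-preserving map between totally ordered sets preserves $\vee$, so it vanishes on $A$ as well.
\end{proof}

A continuous function $\R^n\to\R$ is \emph{piecewise polynomial} if $\R^n$ is a finite union of semialgebraic sets on each of which it agrees with a polynomial. These functions form the $f$-algebra $\PW(\R^n)$.

\begin{thm}[Mah\'e \cite{Mahe}]\label{thm:mahe}
For $n\le2$, every element of $\PW(\R^n)$ is a finite supremum of finite infima of polynomials.
\end{thm}

\section{A structure theorem}\label{sec:structure}

This section is devoted to the following result.

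\begin{thm}\label{thm:structure}
Let $A$ be a finite-dimensional totally ordered $k$-algebra generated by two elements. Then there exist $n\ge1$ and an injective order-preserving $k$-algebra homomorphism $A\to T_n$.
\end{thm}

The proof has three steps. We first explain what it means to assign leading terms to finitely many elements of $A$. Next we show that such an assignment extends to one more element, provided that element is small enough. Finally, we apply this repeatedly to a sequence of key polynomials and read off an arc.

\subsection{Admissible leading terms}

Let
\[
\G=\{\,ct^\beta : c\in\R,\ c>0,\ \beta\in\Q\,\}.
\]
We call $\beta$ the \emph{weight} and $c$ the \emph{coefficient} of $ct^\beta$. Order $\G$ as a set of germs at $t=0^+$. Thus $ct^\beta<c't^{\beta'}$ if $\beta>\beta'$, or if $\beta=\beta'$ and $c<c'$. Under multiplication, $\G$ is a divisible totally ordered group. We view it inside the group algebra $\R[t^{\Q}]$, which is a domain graded by weight.

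A \emph{term} in the variables $z_0,\dots,z_s$ is a monomial multiplied by a positive rational number. Given $\bg=(g_0,\dots,g_s)$ in $\G$ and a term $M$, we write $w(M)$ and $c(M)$ for the weight and the coefficient of $M(\bg)$.

\begin{defn}
Let $\bq=(q_0,\dots,q_s)$ be non-negative nilpotent elements of $A$. A tuple $\bg=(g_0,\dots,g_s)$ of elements of $\G$ of positive weight is \emph{admissible for $\bq$} if, for all terms $M$ and $M'$,
\[
M(\bg)<M'(\bg)\quad\text{implies}\quad M(\bq)\le M'(\bq).
\]
\end{defn}

\begin{lem}\label{lem:leading}
Let $\bg$ be admissible for $\bq$. Let $M_0$ be a monomial, and let $F\in k[z_0,\dots,z_s]$ involve only monomials of weight at least $w(M_0)$. Denote by $\sigma\in\R$ the coefficient of $t^{w(M_0)}$ in $F(\bg)$. Then
\[
rM_0(\bq)\le F(\bq)\le r'M_0(\bq)
\]
for all rational numbers $r<\sigma/c(M_0)<r'$.
\end{lem}

\begin{proof}
Since $\Q$ is dense in $\R$, the polynomials $F$ for which the conclusion holds form a $k$-vector space. So we may assume that $F$ is a monomial. Then $\sigma\ge0$ and $F(\bg)<r'M_0(\bg)$, which gives the upper bound. The lower bound is trivial if $r\le0$. If $r>0$, it follows from $rM_0(\bg)<F(\bg)$.
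\end{proof}

\subsection{Adding one element}

Condition \eqref{eq:conductor} below says that the semigroup of weights has no gaps beyond $\kappa$. It allows us to divide one term by another, and this is all that the Euclidean algorithm needs.

\begin{lem}\label{lem:extension}
Let $\bg$ be admissible for $\bq$, and let $\Gamma\subseteq\Q$ be the group generated by the weights of $g_0,\dots,g_s$. Let $K$ be a monomial of weight $\kappa$, and suppose that
\begin{equation}\label{eq:conductor}
\text{every }\gamma\in\Gamma\text{ with }\gamma\ge\kappa\text{ is the weight of a monomial.}
\end{equation}
Let $p\in A$ be nilpotent and satisfy $0<p\le\varepsilon K(\bq)$ for every rational $\varepsilon>0$. Then there exists $h\in\G$ of weight greater than $\kappa$ such that $(\bg,h)$ is admissible for $(\bq,p)$.
\end{lem}

\begin{proof}
All terms in this proof are in $z_0,\dots,z_s$, and $j,j'$ are positive integers. We begin with three observations.

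\begin{enumerate}
\item[(a)] \emph{If $w(M)-w(M')\ge\kappa$ and $v\in\G$ differs from $M(\bg)/M'(\bg)$, there is a term $N$ with $N(\bg)$ strictly between $v$ and $M(\bg)/M'(\bg)$.}
Indeed, \eqref{eq:conductor} gives a monomial of weight $w(M)-w(M')$. Its rational multiples have coefficients arbitrarily close to $c(M)/c(M')$, on either side.

\item[(b)] \emph{If $w(M')-w(M)<\kappa$, then $pM(\bq)\le M'(\bq)$.}
Indeed, $(KM)(\bg)<M'(\bg)$ and $p\le K(\bq)$.

\item[(c)] \emph{If $p^j>M(\bq)$, then $w(M)>j\kappa$.}
Otherwise $(\varepsilon K)^j(\bg)<M(\bg)$ for small $\varepsilon$, whence $p^j\le(\varepsilon K)^j(\bq)\le M(\bq)$.
\end{enumerate}

Consider the sets
\[
U=\{\,M(\bg)^{1/j}: p^j<M(\bq)\,\},\qquad
L=\{\,M'(\bg)^{1/j'}: p^{j'}>M'(\bq)\,\}.
\]

\emph{Step 1: $l\le u$ for all $l\in L$ and $u\in U$.} Suppose not. Then there are $j,j',M,M'$ with
\[
p^j<M(\bq),\qquad p^{j'}>M'(\bq),\qquad u:=M(\bg)^{1/j}<M'(\bg)^{1/j'}=:l .
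\]
Choose them with $j+j'$ minimal.

If $j=j'$, admissibility gives $p^j<M(\bq)\le M'(\bq)<p^j$, which is absurd.

Suppose $j>j'$. By (c) we have $w(M)/j\ge w(M')/j'>\kappa$, so $w(M)-w(M')\ge\kappa$. Since $M(\bg)/M'(\bg)<l^{\,j-j'}$, observation (a) provides a term $N$ with
\[
M(\bg)/M'(\bg)<N(\bg)<l^{\,j-j'} .
\]
In particular $M(\bq)\le N(\bq)M'(\bq)$. If $p^{j-j'}\ge N(\bq)$, we would get $p^j\ge N(\bq)M'(\bq)\ge M(\bq)$, which is false. Hence $p^{j-j'}<N(\bq)$. Replacing $(j,M)$ by $(j-j',N)$ contradicts minimality.

Suppose $j<j'$. We have $M'(\bq)<p^{j'}\le p\cdot p^j\le pM(\bq)$, so $w(M')-w(M)\ge\kappa$ by (b). Since $u^{j'-j}<M'(\bg)/M(\bg)$, observation (a) provides a term $N$ with
\[
u^{j'-j}<N(\bg)<M'(\bg)/M(\bg).
\]
In particular $N(\bq)M(\bq)\le M'(\bq)$. If $p^{j'-j}\le N(\bq)$, we would get $p^{j'}\le N(\bq)M(\bq)\le M'(\bq)$, which is false. Hence $p^{j'-j}>N(\bq)$. Replacing $(j',M')$ by $(j'-j,N)$ again contradicts minimality.

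\emph{Step 2: there is $h\in\G$ of weight greater than $\kappa$ with $l\le h\le u$ for all $l\in L$ and $u\in U$.} The set $U$ contains $1$. Only finitely many monomials are non-zero at $\bq$, so the weights of the elements of $U$ have a maximum $\beta^-$. The set $L$ is non-empty, because $p>0$ and $q_0$ is nilpotent. The exponents $j'$ occurring in $L$ are bounded, because $p$ is nilpotent. So the weights of the elements of $L$ have a minimum $\beta^+$. By Step~1 and (c),
\[
\beta^-\le\beta^+\qquad\text{and}\qquad\kappa<\beta^+ .
\]
If $\beta^-<\beta^+$, take $h=t^\beta$ with $\beta$ rational and $\max\{\beta^-,\kappa\}<\beta<\beta^+$. If $\beta^-=\beta^+=\beta$, consider the coefficients of the elements of weight $\beta$ in $L$ and in $U$. By Step~1, some real $c>0$ lies weakly between these two non-empty sets. Take $h=ct^\beta$.

\emph{Step 3: $(\bg,h)$ is admissible for $(\bq,p)$.} Weak inequalities in $A$ can be multiplied by powers of $p$. It therefore suffices to check two implications.

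First let $h^jM(\bg)<M'(\bg)$. We claim that $p^jM(\bq)\le M'(\bq)$. If $w(M')-w(M)<\kappa$, this follows from (b) and $p^j\le p$. Otherwise (a) gives $N$ with $h^j<N(\bg)<M'(\bg)/M(\bg)$. Then $N(\bg)^{1/j}\notin L$, so $p^j\le N(\bq)$. Hence $p^jM(\bq)\le(NM)(\bq)\le M'(\bq)$.

Now let $M'(\bg)<h^jM(\bg)$. We claim that $M'(\bq)\le p^jM(\bq)$. Here $w(M')-w(M)\ge\kappa$, so (a) gives $N$ with $M'(\bg)/M(\bg)<N(\bg)<h^j$. Then $N(\bg)^{1/j}\notin U$, so $N(\bq)\le p^j$. Hence $M'(\bq)\le(NM)(\bq)\le p^jM(\bq)$.
\end{proof}

\subsection{Key polynomials}\label{sec:keys}

In this subsection $A$ is generated by two nilpotent elements $a,b\ge0$, and $\pi\colon k[x,y]\to A$ is evaluation at $(a,b)$. We set $Q_0=x$, $Q_1=y$ and $g_0=t$, and we construct further polynomials $Q_i$ and germs $g_i=c_it^{\beta_i}$ recursively. Write $q_i=\pi(Q_i)$ and
\[
B_s=k[g_0,\dots,g_s]\subseteq\R[t^\Q].
\]

At \emph{stage $s\ge0$} we have $Q_0,\dots,Q_{s+1}$, germs $g_0,\dots,g_s$, positive integers $n_1,\dots,n_s$ and polynomials $P_i\in k[z_0,\dots,z_i]$ for $1\le i\le s$. Put $K_0=1$, $K_i=z_i^{n_i}$ for $i\ge1$, and $\kappa_i=w(K_i)$. A monomial is \emph{reduced} if the exponent of $z_i$ is less than $n_i$ for each $i\ge1$. We require the following properties.

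\begin{enumerate}
\item[(i)] The elements $q_0,\dots,q_{s+1}$ are non-negative and nilpotent, and $(g_0,\dots,g_s)$ is admissible for $(q_0,\dots,q_s)$. Moreover, $q_{i+1}\le\varepsilon K_i(\bq)$ for $0\le i\le s$ and all rational $\varepsilon>0$.
\item[(ii)] $\beta_i>\kappa_{i-1}$ for $1\le i\le s$.
\item[(iii)] The values at $\bg$ of the reduced monomials in $z_0,\dots,z_s$ form a $k$-basis of $B_s$.
\item[(iv)] For $1\le i\le s$, the polynomial $P_i-z_i^{n_i}$ is a combination of reduced monomials of weight $\kappa_i$, and
\[
P_i(\bg)=0,\qquad \frac{\partial P_i}{\partial z_i}(\bg)\ne0,\qquad Q_{i+1}=\pm P_i(Q_0,\dots,Q_i).
\]
\end{enumerate}

These properties hold at stage $0$, since $a,b\le\varepsilon$ for every rational $\varepsilon>0$.

\begin{lem}\label{lem:stage}
At stage $s$ the following hold.
\begin{enumerate}
\item Every non-zero homogeneous element of $B_s[t^{-1}]$ is invertible in $B_s[t^{-1}]$.
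\item Every homogeneous element of $B_s[t^{-1}]$ of weight at least $\kappa_s$ lies in $B_s$. In particular, \eqref{eq:conductor} holds with $\kappa=\kappa_s$.
\item The products $M(Q_0,\dots,Q_s)\,Q_{s+1}^e$, with $M$ reduced and $e\ge0$, form a $k$-basis of $k[x,y]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (iii), $B_s[t^{-1}]$ is a finite module over $k[t,t^{-1}]$. A non-zero homogeneous element satisfies a monic equation of least degree over $k[t,t^{-1}]$, which we may take to be homogeneous. Its constant term is non-zero because we work in a domain. That term is therefore of the form $\lambda t^m$ with $\lambda\ne0$, and so it is a unit.

(2) By (ii) and induction on $s$,
\[
\sum_{i=1}^s(n_i-1)\beta_i\le\kappa_s .
\]
So a reduced monomial $M$ in $z_1,\dots,z_s$ has weight at most $\kappa_s$. A homogeneous element of weight $\gamma$ is a combination of elements $t^mM(\bg)$ with $M$ of this kind and $m=\gamma-w(M)\in\Z$. If $\gamma\ge\kappa_s$, then all these $m$ are non-negative, which proves the first assertion. By (1), every $\gamma\in\Gamma$ is the weight of a non-zero homogeneous element of $B_s[t^{-1}]$. If $\gamma\ge\kappa_s$, this element lies in $B_s$, so $\gamma$ is the weight of a monomial.

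(3) Put $d_i=n_1\cdots n_{i-1}$. By (iv) and induction, $Q_i$ has degree $d_i$ in $y$ and leading coefficient $\pm1$ for each $i\ge1$. Indeed, a reduced monomial in $Q_0,\dots,Q_i$ has degree at most $\sum_{j=1}^i(n_j-1)d_j=d_{i+1}-1$ in $y$. Thus, among the products $Q_1^{e_1}\cdots Q_s^{e_s}Q_{s+1}^e$ with $e_i<n_i$, there is exactly one of each degree in $y$, and its leading coefficient is $\pm1$. These products therefore form a $k[x]$-basis.
\end{proof}

Suppose that we are at stage $s$. If $q_{s+1}=0$, we stop. Otherwise Lemma~\ref{lem:extension} applies with $K=K_s$ and $p=q_{s+1}$. It yields $g=g_{s+1}$, of weight $\beta_{s+1}>\kappa_s$, such that $(g_0,\dots,g_{s+1})$ is admissible for $(q_0,\dots,q_{s+1})$. If $g$ is transcendental over $B_s$, we also stop.

If $g$ is algebraic over $B_s$, choose a non-trivial polynomial relation for $g$ over $B_s[t^{-1}]$ of least degree $n$. Take a homogeneous component with non-zero leading coefficient and divide by that coefficient, using Lemma~\ref{lem:stage}(1). This gives
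\[
g^n+b_{n-1}g^{n-1}+\dots+b_0=0,
\]
where $b_j$ is homogeneous of weight $(n-j)\beta_{s+1}>\kappa_s$. By Lemma~\ref{lem:stage}(2), each $b_j$ lies in $B_s$. Put $n_{s+1}=n$ and expand the $b_j$ in the basis (iii) to obtain $P_{s+1}$.

By the minimality of $n$, the elements $1,g,\dots,g^{n-1}$ form a basis of $B_{s+1}$ over $B_s$, and $\partial P_{s+1}/\partial z_{s+1}$ does not vanish at $\bg$. Define
\[
Q_{s+2}=\pm P_{s+1}(Q_0,\dots,Q_{s+1}),
\]
with the sign chosen so that $q_{s+2}\ge0$. Lemma~\ref{lem:leading}, applied with $M_0=K_{s+1}$ and $\sigma=0$, gives $q_{s+2}\le\varepsilon K_{s+1}(\bq)$ for all rational $\varepsilon>0$. In particular $q_{s+2}$ is nilpotent. We have reached stage $s+1$.

The process stops after finitely many steps. Indeed, (i) gives $q_{i+1}\le\varepsilon q_i$ for all $i\ge1$ and all $\varepsilon>0$. Hence the non-zero elements among $q_1,q_2,\dots$ are linearly independent over $k$, and $A$ is finite-dimensional. So there is an $s$ for which one of the following occurs.

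\begin{enumerate}
\item[(I)] We are at stage $s$ and $q_{s+1}=0$.
\item[(II)] We are at stage $s-1$ and $g_s$ is transcendental over $B_{s-1}$. In this case we put $n_s=\infty$ and $Q_{s+1}=0$.
\end{enumerate}

In both cases $\bg=(g_0,\dots,g_s)$ is admissible for $\bq=(q_0,\dots,q_s)$, and $\pi(Q_{s+1})=0$. The reduced monomials in $z_0,\dots,z_s$ take $k$-linearly independent values at $\bg$. By Lemma~\ref{lem:stage}(3), every $f\in k[x,y]$ satisfies
\begin{equation}\label{eq:expansion}
f\equiv F(Q_0,\dots,Q_s)\pmod{Q_{s+1}}
\end{equation}
for some $k$-linear combination $F$ of reduced monomials.

It remains to realize the germs $g_i$ along an arc. Let $m$ be a common denominator of $\beta_0=1,\beta_1,\dots,\beta_s$.

\begin{lem}\label{lem:arc}
There is a $k$-algebra homomorphism $\rho\colon k[x,y]\to\R[[\tau]]$ such that $\rho(Q_{s+1})=0$ and
\[
\rho(Q_i)=c_i\tau^{m\beta_i}+\text{higher-order terms}\qquad(0\le i\le s).
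\]
\end{lem}

\begin{proof}
If $s=0$, take $\rho(x)=\tau^m$ and $\rho(y)=0$. Let $s\ge1$. Consider the equations
\begin{equation}\label{eq:system}
\pm P_i(1,u_1,\dots,u_i)=\tau^{m(\beta_{i+1}-\kappa_i)}u_{i+1}\qquad(1\le i<s),
\end{equation}
with the signs of (iv). Add the equation $P_s(1,u_1,\dots,u_s)=0$ in case (I), and the equation $u_s=c_s$ in case (II). By (ii), the exponents of $\tau$ in \eqref{eq:system} are positive integers.

By (iv), $(u_1,\dots,u_s)=(c_1,\dots,c_s)$ solves the system at $\tau=0$. The Jacobian matrix with respect to the $u_i$ at this point is triangular with non-zero diagonal. The implicit function theorem gives a solution $u_i\in\R[[\tau]]$ with $u_i(0)=c_i$.

Put $\rho(x)=\tau^m$ and $\rho(y)=\tau^{m\beta_1}u_1$. Since $P_i$ is homogeneous of weight $\kappa_i$, induction and \eqref{eq:system} give
\[
\rho(Q_{i+1})=\pm\tau^{m\kappa_i}P_i(1,u_1,\dots,u_i)=\tau^{m\beta_{i+1}}u_{i+1}\qquad(1\le i<s).
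\]
In case (I), the last equation gives $\rho(Q_{s+1})=0$ in the same way. In case (II), $Q_{s+1}=0$ by definition.
\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $a,b$ generate $A$. We first reduce to the case of nilpotent generators. The quotient $A/\mathfrak N$ is a finite-dimensional domain, hence a finite field extension of $k$. By Hensel's lemma, a primitive element lifts to a root in $A$ of its minimal polynomial. So $A$ contains a field $k'\supseteq k$ with $A=k'\oplus\mathfrak N$. With the order inherited from $A$, the field $k'$ is an ordered algebraic extension of $k$, and so it can be identified with a subfield of $\R$. The components of $a$ and $b$ in $\mathfrak N$ generate $A$ over $k'$. Replacing $k$ by $k'$ and changing signs if necessary, we may assume that $a$ and $b$ are nilpotent and non-negative.

Now use the construction of Section~\ref{sec:keys}. Let $\nu>0$ be the least weight of a monomial that vanishes at $\bq$, and put $n=m\nu$. By admissibility, a monomial $M$ satisfies $M(\bq)=0$ if and only if $w(M)\ge\nu$.

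Let $f\in k[x,y]$, and let $F$ be as in \eqref{eq:expansion}. If $F=0$, then $\pi(f)=0$ and $\rho(f)=0$. Otherwise let $M_0$ be a monomial of $F$ of least weight, and let $\sigma$ be the coefficient of $t^{w(M_0)}$ in $F(\bg)$. The reduced monomials take independent values at $\bg$, so $\sigma\ne0$. By Lemma~\ref{lem:arc},
\[
\rho(f)=\sigma\tau^{m\,w(M_0)}+\text{higher-order terms}.
\]
By Lemma~\ref{lem:leading}, $\pi(f)=F(\bq)$ lies between $rM_0(\bq)$ and $r'M_0(\bq)$, where $r$ and $r'$ are non-zero rationals with the sign of $\sigma$. Thus $\pi(f)=0$ if $w(M_0)\ge\nu$, and $\pi(f)$ is non-zero with the sign of $\sigma$ if $w(M_0)<\nu$.

We conclude that $\pi(f)$ and the class of $\rho(f)$ in $T_n=\R[[\tau]]/(\tau^n)$ are both positive, both negative or both zero. Hence $\pi(f)\mapsto\rho(f)\bmod\tau^n$ is a well-defined, injective, order-preserving homomorphism.
\end{proof}

In particular, we can say exactly which finite-dimensional algebras with two generators admit a total order.

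\begin{cor}
Let $I$ be a proper ideal of finite codimension in $\R[x,y]$. Then $\R[x,y]/I$ can be made into a totally ordered $\R$-algebra if and only if there are $n\ge1$ and $\xi,\eta\in\R[\tau]$ such that
\[
I=\{\,f : \tau^n\text{ divides }f(\xi,\eta)\,\}.
\]
\end{cor}

\begin{proof}
The condition says that $\R[x,y]/I$ embeds in $T_n$. It is necessary by Theorem~\ref{thm:structure}, and sufficient because $T_n$ is totally ordered.
\end{proof}

\begin{example}\label{ex:cusp}
Let $A$ be the subalgebra of $T_{14}$ generated by $a=\tau^4$ and $b=\tau^6+\tau^7$. Every non-zero monomial in $a$ and $b$ has even order in $\tau$, whereas $b^2-a^3=2\tau^{13}$. So this element is not comparable in size to any monomial, and a third key polynomial $Q_2=y^2-x^3$ is needed to describe the order.
\end{example}

\section{Formal reality}\label{sec:formal}

We now remove the restriction on the dimension. In two variables, the remaining cases are handled by unique factorization.

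\begin{thm}\label{thm:formal}
\leavevmode
\begin{enumerate}
\item Every totally ordered $k$-algebra generated by two elements is an order-preserving homomorphic image of a totally ordered $k$-algebra without zero divisors.
\item Every totally ordered ring generated by two elements is an order-preserving homomorphic image of a totally ordered domain.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\pi\colon k[x,y]\to A$ be surjective. The ideal $\mathfrak p=\pi^{-1}(\mathfrak N)$ is prime, so it is zero, maximal, or generated by an irreducible polynomial.

If $\mathfrak p=0$, then $A$ itself is a domain.

If $\mathfrak p$ is maximal, then $\ker\pi$ contains a power of $\mathfrak p$, and $A$ is finite-dimensional. By Theorem~\ref{thm:structure} we may assume that $A\subseteq T_n$. The preimage of $A$ in $\R[\tau]$ is the required domain.

Finally, let $\mathfrak p=(p)$ with $p$ irreducible, and choose the sign so that $\pi(p)\ge0$. Write each non-zero $f\in k[x,y]$ as $f=p^ju$ with $u\notin\mathfrak p$, and declare $f$ positive if $\pi(u)>0$. Exactly one of $f$ and $-f$ is positive, and positive scalars are positive. Products of positive polynomials are positive because $\mathfrak p$ is prime. If $p^ju$ and $p^lv$ are positive and $j\le l$, then
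\[
\pi(u+p^{l-j}v)\ge\pi(u)>0 .
\]
Since $\pi(u)$ is not nilpotent, neither is the left-hand side. So $u+p^{l-j}v\notin\mathfrak p$, and the sum $p^j(u+p^{l-j}v)$ is positive. Thus $k[x,y]$ is a totally ordered $k$-algebra. If $f=p^ju$ is positive, then $\pi(f)=\pi(p)^j\pi(u)\ge0$, so $\pi$ preserves the order.

(2) A totally ordered ring $A$ is torsion-free, so it embeds in the totally ordered $\Q$-algebra $A\otimes\Q$. Apply (1) to this algebra, and take the preimage of $A$ in the resulting domain.
\end{proof}

For two variables, the next theorem replaces the Archimedean hypothesis of \cite[Theorem 2.2]{MT} by commutativity and the presence of an identity.

\begin{thm}\label{thm:identities}
Let $\Phi$ be an expression in two variables that vanishes on $\R$.
\begin{enumerate}
\item If $\Phi$ is an expression over $k$, it vanishes on every commutative $f$-algebra over $k$ with identity.
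\item If $\Phi$ is an expression over $\Z$, it vanishes on every commutative $f$-ring with identity.
\end{enumerate}
\end{thm}

\begin{proof}
By the subdirect decomposition, it suffices to show that $\Phi(a,b)=0$ for $a,b$ in a totally ordered $k$-algebra or ring $A$. In the case of a ring we pass to $A\otimes\Q$ and take $k=\Q$. The subalgebra $k[a,b]$ is closed under $\vee$, since the order is total. The result now follows from Theorem~\ref{thm:formal}(1) and Lemma~\ref{lem:domain}.
\end{proof}

\begin{cor}
Let $a,b$ be elements of a totally ordered $k$-algebra, and let $f_1,\dots,f_r\in k[x,y]$ satisfy $f_i(a,b)>0$ for all $i$. Then the $f_i$ are simultaneously positive at some point of $\R^2$.
\end{cor}

\begin{proof}
Otherwise $(f_1\wedge\dots\wedge f_r)\vee0$ vanishes on $\R$ but not at $(a,b)$.
\end{proof}

\begin{rem}
The identity element cannot be omitted from Theorem~\ref{thm:identities}, even in one variable. This reflects the known fact that not every $f$-ring embeds in one with identity \cite{HI}. For a concrete instance, order $\R e\oplus\R v$ lexicographically with $e$ dominant, and put $e^2=e$ and $ev=v^2=0$. The polynomials
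\[
x-x^2,\qquad 2x^2-x,\qquad x-3x^2+2x^3
\]
are never simultaneously positive on $\R$. At $e+v$ they take the positive values $v$, $e-v$ and $v$.
\end{rem}

\section{The free commutative $f$-algebra}\label{sec:free}

The elements of $\mathcal F(n)$ are the expressions over $\R$ in $n$ variables, where two expressions are identified if they agree on every commutative real $f$-algebra with identity. The map $\ev_n$ sends an expression to the function it defines on $\R^n$.

\begin{thm}\label{thm:free}
The map $\ev_n\colon\mathcal F(n)\to\PW(\R^n)$ is an isomorphism if and only if $n\le2$. For $n\ge3$, the $f$-algebra $\mathcal F(n)$ is not isomorphic to any $f$-algebra of real functions with pointwise operations.
\end{thm}

The negative half is not new: examples of the following kind come from totally ordered monoids, as in \cite{EKMMW,Mad10}. We include one for completeness.

\begin{example}\label{ex:three}
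Give $x,y,z$ the weights $3,4,5$, and let $A$ be the quotient of $\R[x,y,z]$ by the monomials of weight at least $11$. A basis of $A$ is
\[
1,\ x,\ y,\ z,\ x^2,\ xy,\ y^2,\ xz,\ x^3,\ yz,\ z^2,\ x^2y .
\]
Declare an element positive if its first non-zero coefficient in this list is positive. The list is sorted by weight. Ties occur only in weights at least $8$, and monomials of such weights are annihilated by $x$, $y$ and $z$. It follows that a product of two positive elements is either zero or has as its first monomial the product of their first monomials. So $A$ is a totally ordered $\R$-algebra.

In $A$, the elements $x,y,z$ are positive and satisfy
\[
y^2>xz,\qquad x^3>yz,\qquad z^2>x^2y .
\]
For positive real numbers this is impossible, since multiplying the three inequalities gives $x^3y^2z^2>x^3y^2z^2$. Hence the expression
\[
\Phi=\bigl(x\wedge y\wedge z\wedge(y^2-xz)\wedge(x^3-yz)\wedge(z^2-x^2y)\bigr)\vee0
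\]
vanishes on $\R$ but not on $A$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $n\le2$. The map $\ev_n$ is injective by Theorem~\ref{thm:identities} and surjective by Theorem~\ref{thm:mahe}.

Let $n\ge3$. The expression $\Phi$ of Example~\ref{ex:three} is non-zero when evaluated at three of the free generators of $\mathcal F(n)$. However, it vanishes on every $f$-algebra of real functions.
\end{proof}

Thus $\mathcal F(2)$ is Archimedean and semiprime, and it coincides with the free Archimedean $f$-algebra with identity generated by $\R^2$ that is described in \cite{MT}. In the same way, Theorem~\ref{thm:identities}(2) identifies the free commutative $f$-ring with identity on two generators with the $f$-ring of functions on $\R^2$ generated by $1$ and the two coordinates.

The density of $\Q$ in the field of scalars is used in Lemmas~\ref{lem:leading} and~\ref{lem:extension}. This costs nothing for rings or real algebras, but it leaves the following unanswered.

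\begin{question}
Does Theorem~\ref{thm:formal}(1) hold when $k$ is a non-Archimedean ordered field?
\end{question}

Our results also say nothing about the range of $\ev_n$ for $n\ge3$. In particular, they do not decide the Pierce--Birkhoff conjecture in three variables.

\begin{thebibliography}{99}

\bibitem{BP}
G.~Birkhoff and R.~S.~Pierce, \emph{Lattice-ordered rings}, An. Acad. Brasil. Ci. \textbf{28} (1956), 41--69.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{EKMMW}
K.~Evans, M.~Konikoff, J.~J.~Madden, R.~Mathis and G.~Whipple, \emph{Totally ordered commutative monoids}, Semigroup Forum \textbf{62} (2001), 249--278.

\bibitem{HI}
M.~Henriksen and J.~R.~Isbell, \emph{Lattice-ordered rings and function rings}, Pacific J. Math. \textbf{12} (1962), 533--565.

\bibitem{Isb}
J.~R.~Isbell, \emph{Notes on ordered rings}, Algebra Universalis \textbf{1} (1971/72), 393--399.

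\bibitem{LLR}
Z.~Lai, L.-H.~Lim and J.~Ren, \emph{Pierce--Birkhoff conjecture is false}, arXiv:2609.10420 (2026).

\bibitem{LMSS}
F.~Lucas, J.~J.~Madden, D.~Schaub and M.~Spivakovsky, \emph{Approximate roots of a valuation and the Pierce--Birkhoff conjecture}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012), 259--342.

\bibitem{Mac}
S.~MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem{Mad10}
J.~J.~Madden, \emph{On $f$-rings that are not formally real}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{19} (2010), special issue, 143--157.

\bibitem{Mad11}
J.~J.~Madden, \emph{Henriksen and Isbell on $f$-rings}, Topology Appl. \textbf{158} (2011), 1768--1773.

\bibitem{Mahe}
L.~Mah\'e, \emph{On the Pierce--Birkhoff conjecture}, Rocky Mountain J. Math. \textbf{14} (1984), 983--985.

\bibitem{MT}
D.~Mu\~noz-Lahoz and P.~Tradacete, \emph{Free Banach $f$-algebras}, arXiv:2511.13299 (2025).

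\bibitem{Spi}
M.~Spivakovsky, \emph{Valuations in function fields of surfaces}, Amer. J. Math. \textbf{112} (1990), 107--156.

\bibitem{Tei}
B.~Teissier, Appendix to O.~Zariski, \emph{The moduli problem for plane branches}, University Lecture Series 39, Amer. Math. Soc., Providence, RI, 2006.

\end{thebibliography}

\end{document}
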